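# Split normal bundles of ball quotients: a proof by the Schwarz lemma and the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du recently proved that a holomorphic immersion of a compact ball quotient of dimension at least two into a ball quotient is totally geodesic if its normal bundle is a direct sum of line bundles. His proof uses Simpson's theory of Higgs bundles and the foliation and boundary analysis of Cao and Mok. We give a short proof that uses neither. It needs only textbook curvature formulas, the Schwarz lemma, and the second-derivative test at a maximum.

## 1. Introduction

A *ball quotient* is a quotient of the unit ball $\mathbb B^d\subset\mathbb C^d$ by a discrete group of automorphisms acting freely. It carries the metric of holomorphic sectional curvature $-2$, with Kähler form $-i\partial\bar\partial\log(1-|z|^2)$.

**Theorem** (Du [4, Theorem 1.1]). *Let $m>n\ge2$, and let $f:X=\mathbb B^n/\Gamma\to M=\mathbb B^m/\Lambda$ be a holomorphic immersion of ball quotients, with $X$ compact. Suppose that the normal bundle $N=f^*T_M/T_X$ is a direct sum $L_1\oplus\dots\oplus L_{m-n}$ of holomorphic line bundles. Then $f$ is an isometric, totally geodesic immersion.*

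### Previous work

Cao and Mok [2] proved total geodesy for $m<2n$ with no hypothesis on $N$, adapting a Chern class identity of Feder [5]. Du's theorem has no restriction on the codimension. For $(n,m)=(2,4)$ it answers a question of Mok [8, Question 4].

Du's proof is the only one I know of. It has three parts.

1. Selberg's lemma is used to lift the monodromy to $SU(m,1)$ on a finite cover, which gives a variation of Hodge structure. Simpson's polystability theorem, applied on every curve in $X$, shows that certain twists of the $L_j$ are nef.
2. A Chern character identity then shows that the second fundamental form has a null direction at every point.
3. Sections 3–4 of [2] are invoked to conclude. They show that the null directions integrate to a holomorphic foliation whose leaves are totally geodesic in both $X$ and $M$, and then analyse the map at the boundary of the ball.

Mok [9] has also developed a local alternative to the Cao–Mok argument, based on a commutation formula for the complex Hessian of the map.

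### What is new

The contribution of this note is a simpler proof of the full theorem. We keep Du's Chern character identity, replace part 1 by the curvature formula for a quotient line bundle, and remove the need for part 3.

The idea is to work with the difference of the two metrics,
$$\rho=\omega_X-f^*\omega_M .$$
By the equality case of the Schwarz lemma, in a counterexample $\rho$ could not vanish at any point. The Chern identity then forces $\rho$ to have rank exactly one everywhere, so **we can divide the second fundamental form by $\rho$**. The quotient is a continuous function on the compact manifold $X$, and a short computation shows that it has no positive maximum.

The proof uses no finite cover, Hodge theory, stability or nef classes. It does not construct the leaves of a foliation or study boundary behaviour. No result of [2], [4] or [9] is assumed.

The use of $\rho$ together with Chern class identities comes from Koziarz and Mok [7], who studied submersions; see also [9]. The computation (8) below is the one underlying Bott's vanishing theorem [1].

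## 2. Standard formulas

For a real $(1,1)$-form $\sigma=i\sum\sigma_{k\bar l}\,dz_k\wedge d\bar z_l$ and a $(1,0)$-vector $\xi$, write $\sigma(\xi)=\sum\sigma_{k\bar l}\,\xi_k\bar\xi_l$. If $\sigma\ge0$, the vectors with $\sigma(\xi)=0$ form the kernel of this Hermitian form. If $\sigma$ is closed, $[\sigma]$ denotes the de Rham class of $\sigma/2\pi$.

The curvature form of a Hermitian holomorphic line bundle $L$ is $\gamma=-i\partial\bar\partial\log|s|^2$, where $s$ is any local holomorphic frame. Thus $c_1(L)=[\gamma]$.

**The ball.** The potential $\varphi=-\log(1-|z|^2)$ satisfies $\varphi_{kp}=\varphi_k\varphi_p$. Hence the metric $g_{k\bar l}=\varphi_{k\bar l}$ satisfies $\partial_pg_{k\bar l}=\varphi_p\,g_{k\bar l}+\varphi_k\,g_{p\bar l}$, and its Chern connection and curvature are
$$
\nabla_\xi v=\partial_\xi v+\partial\varphi(\xi)\,v+\partial\varphi(v)\,\xi,
\qquad
\Theta(\xi,\bar\zeta)v=-\langle\xi,\zeta\rangle v-\langle v,\zeta\rangle\xi .
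\tag{1}
$$
For a $d$-dimensional ball quotient $Y$ with Kähler form $\omega_Y$, this gives the usual proportionality formula
$$
\operatorname{ch}(T_Y)=(d+1)e^{-[\omega_Y]}-1 .
\tag{2}
$$
Indeed, in a unitary coframe $(\theta_k)$ we have $i\Theta=-(\omega_YI+P)$ with $P_{kl}=i\theta_k\wedge\bar\theta_l$. Since $\operatorname{tr}P=\omega_Y$ and $P^2=-\omega_YP$, we get $\operatorname{tr}(i\Theta)^k=(d+1)(-\omega_Y)^k$ for $k\ge1$.

**Quotient line bundles** ([3, Ch. V, §14], [6, Ch. I, §6]). Let $q:E\to L$ be a holomorphic surjection from a Hermitian holomorphic vector bundle onto a line bundle. The quotient metric on $L$ has curvature form
$$
\gamma(\xi)=\langle\Theta_E(\xi,\bar\xi)e,e\rangle+|b_\xi|^2 .
\tag{3}
$$
Here $e$ is a unit vector orthogonal to $\ker q$, and $b_\xi:\ker q\to L$ is the linear map $v\mapsto q(\nabla_\xi v)$.

**Products of $(1,1)$-forms.** Let $\omega$ be a Kähler form in dimension $n\ge2$, and let $\sigma,\tau$ be real $(1,1)$-forms. At a point, choose an $\omega$-orthonormal basis $e_1,\dots,e_n$ that diagonalizes $\tau$. Then
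$$
\sigma\wedge\tau\wedge\omega^{n-2}=\frac1{n(n-1)}\sum_{k\ne l}\sigma(e_k)\,\tau(e_l)\;\omega^n .
\tag{4}
$$
In particular, this form is nonnegative when $\sigma,\tau\ge0$.

## 3. Proof of the theorem

Put $\omega=f^*\omega_M$ and $\rho=\omega_X-\omega$. Both forms are closed. We regard $T_X$ as a subbundle of $f^*T_M$, so that $|\xi|^2=\omega(\xi)$ for $\xi\in T_X$.

Let $q_j:f^*T_M\to N\to L_j$ be the projections. The components of the second fundamental form are
$$B_j(\xi,v)=q_j(\nabla_\xi v),\qquad \xi,v\in T_X .$$
In local ball coordinates, (1) gives $B_j(\partial_k,\partial_l)=q_j(\partial_k\partial_lf)$. So $B_j$ is symmetric and holomorphic.

Give $L_j$ the quotient metric, let $\gamma_j$ be its curvature form, and put $\alpha_j=\gamma_j+\omega$. Since $T_X\subset\ker q_j$, the vector $e$ in (3) is orthogonal to $\xi$. By (1), the first term on the right of (3) is therefore $-|\xi|^2$. Also, $b_\xi$ restricts to $B_j(\xi,\cdot)$ on $T_X$. Hence
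$$
\alpha_j(\xi)\ \ge\ |B_j(\xi,\cdot)|^2\ \ge\ 0 .
\tag{5}
$$

### Step 1. We have $\rho\ge0$, and the theorem holds if $\rho$ vanishes at one point.

This is the classical Schwarz lemma, and we recall the proof. Fix $x\in X$. The automorphisms of a ball act transitively and isometrically. So we may assume that $0$ lies over $x$ and that the lift $F:\mathbb B^n\to\mathbb B^m$ of $f$ satisfies $F(0)=0$. Let $A=dF_0$, and let $\|\cdot\|$ denote the Euclidean norm.

For $\|\xi\|=1$, the map $G(t)=F(t\xi)/t$ is holomorphic on the unit disc, and $G(0)=A\xi$. The maximum principle gives $\|G\|\le1$. Thus
$$\rho_x(\xi)=1-\|A\xi\|^2\ge0 .$$
If equality holds, the maximum principle gives $\langle G,A\xi\rangle\equiv1$, and hence $G\equiv A\xi$. So if $\rho_x=0$, then $F=A$ is a linear isometric embedding, and $f$ is isometric and totally geodesic.

**From now on we assume that $\rho$ vanishes nowhere, and derive a contradiction.**

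### Step 2. The kernel $K$ of $\rho$ has dimension $n-1$ at every point, and each $\alpha_j$ vanishes on $K$.

By (2) and the splitting of $N$,
$$\sum_je^{[\gamma_j]}=\operatorname{ch}(N)=(m+1)e^{-[\omega]}-(n+1)e^{-[\omega_X]} .$$
Multiplying by $e^{[\omega]}$ gives $\sum_je^{[\alpha_j]}=m+1-(n+1)e^{-[\rho]}$. The terms of degrees two and four are
$$
\sum_j[\alpha_j]=(n+1)[\rho],
\qquad
\sum_j[\alpha_j]^2+(n+1)[\rho]^2=0 .
\tag{6}
$$

Write $\sigma\cdot\tau=\int_X\sigma\wedge\tau\wedge\omega^{n-2}$. The forms $\rho$ and $\alpha_j$ are semipositive, so by (4) all such products among them have nonnegative integrands. The second identity in (6) therefore gives $\rho\cdot\rho=0$. The first then gives $\sum_j\alpha_j\cdot\rho=0$. Consequently, at every point,
$$\rho\wedge\rho\wedge\omega^{n-2}=0,\qquad \alpha_j\wedge\rho\wedge\omega^{n-2}=0 .$$

Apply (4) with $\tau=\rho$. The first equation says that $\rho$ has at most one nonzero eigenvalue. Since $\rho$ vanishes nowhere, it has exactly one, say $\rho(e_1)>0$, and $K$ is spanned by $e_2,\dots,e_n$. The second equation says that $\alpha_j(e_k)=0$ for $k\ge2$. As $\alpha_j\geq 0$, it vanishes on $K$.

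By (5) and the definition of $\alpha_j$, we conclude that
$$
B_j(\xi,\cdot)=0\quad\text{and}\quad\gamma_j(\xi)=-|\xi|^2
\qquad\text{for all }\xi\in K .
\tag{7}
$$

### Step 3. Every $B_j$ vanishes.

Fix $j$, and define
$$
u(x)=\frac{|B_j(Z,Z)|}{\rho(Z)},\qquad Z\in T_{X,x}\setminus K_x .
$$
Any other choice of $Z$ has the form $cZ+\xi$ with $c\neq0$ and $\xi\in K_x$. By (7) and the symmetry of $B_j$, this change multiplies both numerator and denominator by $|c|^2$. So $u$ is well defined on all of $X$. It is continuous, as one sees by extending $Z$ to a local vector field.

Suppose that $B_j\not\equiv0$. Since $X$ is compact, $u$ attains a positive maximum at some point $x$. Near $x$, choose a holomorphic vector field $Z$ that is nowhere in $K$. After shrinking the neighbourhood, $s=B_j(Z,Z)$ is a holomorphic frame of $L_j$.

Define a holomorphic $1$-form $\ell$ by $B_j(Z,\cdot)=\ell\otimes s$. Then $\ell(Z)=1$ and $\ker\ell=K$. Hence
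$$\rho=e^{h}\,i\,\ell\wedge\bar\ell,\qquad\text{where } h=\log\rho(Z).$$
Since $\partial\rho=0$ and $\partial\bar\ell=0$, we have $(\partial h\wedge\ell+\partial\ell)\wedge\bar\ell=0$. The form in parentheses has type $(2,0)$, and $\bar\ell$ is a nowhere vanishing $(0,1)$-form. So $\partial h\wedge\ell=-\partial\ell$. The right side is holomorphic, and applying $\bar\partial$ gives
$$
\partial\bar\partial h\wedge\ell=0 .
\tag{8}
$$

Because $n\ge2$, there is a nonzero $\xi\in K_x$. Evaluating (8) on $(\xi,\bar\xi,Z)$ gives $(i\partial\bar\partial h)(\xi)=0$. Since $\log u^2=\log|s|^2-2h$, it follows from (7) that
$$
(i\partial\bar\partial\log u^2)(\xi)=-\gamma_j(\xi)=|\xi|^2>0 .
$$
But $\log u^2$ is smooth near $x$ and has a maximum there, so its complex Hessian at $x$ is nonpositive. This contradiction shows that $B_j\equiv0$.

### Conclusion

Since all the $B_j$ vanish, $\nabla$ preserves the subbundle $T_X\subset f^*T_M$. Taking the trace over $T_X$ of the curvature in (1) gives $c_1(T_X)=-(n+1)[\omega]$. On the other hand, (2) gives $c_1(T_X)=-(n+1)[\omega_X]$. So $\rho$ is exact, and $\int_X\rho\wedge\omega^{n-1}=0$. This is impossible for a nowhere vanishing semipositive form.

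Hence $\rho$ vanishes at some point, and by Step 1, $f$ is isometric and totally geodesic. $\blacksquare$

**Remark.** The discreteness of $\Lambda$ plays no role. Let $F:\mathbb B^n\to\mathbb B^m$ be a holomorphic immersion that is equivariant under an arbitrary homomorphism $\Gamma\to\operatorname{Aut}(\mathbb B^m)$. The Hermitian bundle $F^*T_{\mathbb B^m}$ and the pulled-back Kähler form descend to $X$, and (2) was proved at the level of forms. The same proof therefore shows that $F$ is isometric and totally geodesic whenever its normal bundle on $X$ is a direct sum of holomorphic line bundles.
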